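\documentclass[envcountsame,envcountsect]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Lae}{\mathcal{L}_{\mathrm{ae}}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\EXP}{\mathrm{EXP}}
\newcommand{\BRAVE}{\mathrm{BRAVE}}
\newcommand{\CAUT}{\mathrm{CAUT}}
\newcommand{\Log}{\mathrm{L}}
\newcommand{\PTIME}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\parityL}{{\oplus}\mathrm{L}}
\newcommand{\SigmaPtwo}{\Sigma^{\mathrm p}_2}
\newcommand{\PiPtwo}{\Pi^{\mathrm p}_2}
\newcommand{\clone}[1]{\mathsf{#1}}

\title{Erasing Beliefs: A Short Proof of the Complexity Classification
for Fragments of Autoepistemic Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Autoepistemic logic adds a belief operator $L$ to propositional logic.
Creignou, Meier, Thomas and Vollmer classified the complexity of expansion
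existence, brave reasoning, cautious reasoning and expansion counting for
every finite set of Boolean connectives. We give a short proof of all four
classifications. A single lemma handles every tractable fragment: each
subformula $L\psi$ may be replaced by either $\psi$ or $0$, which leaves a
propositional satisfiability problem. The lemma also shows that the
decision problems for the linear fragment are $\parityL$-complete, which
closes the gap in the original classification.
\end{abstract}

\section{Introduction}

Moore's autoepistemic logic~\cite{moore85} describes an agent that reasons
about its own beliefs. A formula $L\varphi$ says that $\varphi$ is
believed, and the belief states supported by a set $\Sigma$ of premises are
its \emph{stable expansions}. One may ask whether $\Sigma$ has an expansion,
whether a formula lies in some expansion or in all of them, and how many
expansions there are. Niemel\"a~\cite{niemela} placed the three decision
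problems in the second level of the polynomial hierarchy, and
Gottlob~\cite{gottlob} proved them complete for $\SigmaPtwo$ or $\PiPtwo$.

Following Lewis's treatment of satisfiability~\cite{lewis}, Creignou,
Meier, Thomas and Vollmer~\cite{cmtv} restricted the connectives to an
arbitrary finite set $B$ (see also the survey~\cite{tv}). Their main
theorem says that, depending on $B$, expansion existence is
$\SigmaPtwo$-complete, $\NP$-complete, $\parityL$-hard and in $\PTIME$, or
in $\Log$. We know of no proof other than theirs. Its longest part concerns
linear connectives. There they rewrite the premises until $L$ applies only
to variables, triangulate the resulting equations, extract a second system,
and match its solutions with the expansions. Conjunctions and unary
connectives receive a separate argument, and the reasoning problems require
two further reductions.

We replace all these steps by one induction (Lemma~\ref{lem:erase}). In
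every tractable fragment the premises form a linear system, and beliefs
affect only its right-hand side. The worlds that the agent considers
possible therefore form a coset $w+K$ of a space $K$ that does not depend
on its beliefs. A formula $\psi$ holds throughout this coset if and only if
it holds at $w$ and its equations are invariant under $K$. The latter
condition can be tested in advance, so $L\psi$ behaves like $\psi$ or like
$0$. No normal form or triangulation is involved. As a result the upper
bound for linear connectives drops from $\PTIME$ to $\parityL$, which
answers the question left open in~\cite{cmtv}.

The closest precursor of our lemma is the end of the elimination argument
in~\cite[Lemma~4.6]{cmtv}, where each $Lx_i$ is set to $0$ or identified
with the variable $x_i$. Our contribution is to perform this step directly
on arbitrary nested formulae, and for all tractable fragments at once. The
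remaining ideas are known. We use Moore's possible
worlds~\cite{moore84,dmt} and Niemel\"a's full sets~\cite{niemela}. Our hard
instances are essentially those of~\cite{cmtv}, which build
on~\cite{gottlob}; we only shorten their verification. Every fact about
autoepistemic logic that we need is proved below.

Sections~\ref{sect:prelim} and~\ref{sect:ael} provide the background and
the semantics. Section~\ref{sect:results} treats the decision problems and
Section~\ref{sect:counting} the counting problem.
Section~\ref{sect:conclusion} contains closing remarks.

\section{Preliminaries}\label{sect:prelim}

Hardness refers to logspace many-one reductions for decision problems and
to parsimonious reductions for counting problems. A language is in
$\parityL$ if its members are the inputs on which some nondeterministic
logspace machine has an odd number of accepting paths. We have
$\Log\subseteq\parityL\subseteq\PTIME$. A function is in
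$\#{\cdot}\mathcal C$ if it counts the polynomially long witnesses of a
relation in $\mathcal C$. We use the following standard results.

\begin{description}
\item[(F1)] Propositional formulae over a fixed finite set of connectives
can be evaluated in logspace~\cite{lynch}.
\item[(F2)] Solvability of linear systems over $\mathbb F_2$ is
$\parityL$-complete, and $\parityL$ is closed under
complement~\cite{bdhm}.
\item[(F3)] 3SAT is $\NP$-complete, and counting the models of a 3CNF
formula is $\#\PTIME$-complete~\cite{valiant}.
\item[(F4)] Given $\psi(x,y)$ in disjunctive normal form, deciding whether
some assignment to $x$ satisfies $\forall y\,\psi$ is
$\SigmaPtwo$-complete~\cite{stockmeyer}, and counting these assignments is
$\#{\cdot}\coNP$-complete~\cite{dhk}. (The normal form is no restriction,
as subformulae can be named by further universal variables.)
\item[(F5)] $\#{\cdot}\PTIME^{\NP}=\#{\cdot}\coNP$~\cite{hv}.
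\end{description}

Throughout, $B$ is a fixed finite set of Boolean functions. Its
\emph{clone} $[B]$ consists of the functions definable by propositional
formulae over $B$. By Post's classification~\cite{post},
$[B\cup\{0,1\}]$ is one of the seven clones in Table~\ref{tab:clones}. We
need this only to know that the cases in our theorems are exhaustive.

\begin{table}
\centering
\begin{tabular}{c|l}
Clone & Members\\ \hline
$\clone{BF}$ & all Boolean functions\\
$\clone M$ & monotone functions\\
$\clone V$ & disjunctions of variables, and constants\\
$\clone L$ & linear functions $x_{i_1}\oplus\dots\oplus x_{i_k}\oplus c$\\
$\clone E$ & conjunctions of variables, and constants\\
$\clone N$ & literals and constants\\
$\clone I$ & variables and constants
\end{tabular}
\caption{The clones that contain both constants.}\label{tab:clones}
\end{table}

\section{Autoepistemic Logic}\label{sect:ael}

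The set $\Lae$ of formulae is built from an infinite supply of propositions
by Boolean connectives and the unary operator $L$. A \emph{$B$-formula}
takes its Boolean connectives from $B$. Consequence $\models$ is classical,
with each $L\psi$ regarded as an atom.

\begin{definition}
A set $\Delta\subseteq\Lae$ is a \emph{(stable) expansion} of
$\Sigma\subseteq\Lae$ if it is the set of consequences of
$\Sigma\cup\{L\psi\mid\psi\in\Delta\}\cup\{\neg L\psi\mid\psi\notin\Delta\}$.
\end{definition}

Given a finite set $\Sigma$ of $B$-formulae, $\EXP(B)$ asks whether
$\Sigma$ has an expansion, and $\#\EXP(B)$ asks for the number of
expansions. Given also a $B$-formula $\varphi$, $\BRAVE(B)$ asks whether
$\varphi$ lies in some expansion, and $\CAUT(B)$ whether it lies in all of
them. As in~\cite{cmtv}, the inconsistent set $\Lae$ is allowed as an
expansion.

A \emph{world} is a truth assignment to the propositions. For $L$-free
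$\Gamma$, let $\Mod(\Gamma)$ be the set of worlds satisfying $\Gamma$. The
\emph{reduct} $\varphi^\Delta$ arises from $\varphi$ by replacing each
outermost subformula $L\psi$ by $1$ if $\psi\in\Delta$ and by $0$
otherwise. A set $W$ of worlds determines a set $\Delta_W$ of formulae by
\[
  \varphi\in\Delta_W \iff W\subseteq\Mod(\varphi^{\Delta_W}).
\]
This is a valid recursion, since the right-hand side refers to membership
only for proper subformulae of $\varphi$. We abbreviate
$\varphi^{\Delta_W}$ to $\varphi^W$ and apply these operations to sets
elementwise. Thus $(L\psi)^W$ is $1$ if $W\subseteq\Mod(\psi^W)$, and $0$
otherwise.

\begin{definition}
A set $W$ of worlds is a \emph{fixed point} of $\Sigma$ if
$W=\Mod(\Sigma^W)$. If $F\supseteq\Sigma$ is closed under subformulae, then
$\Delta\subseteq F$ is \emph{full in $F$} if
$\Delta=\{\varphi\in F\mid\Sigma^\Delta\models\varphi^\Delta\}$.
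\end{definition}

The characterizations of Moore and Niemel\"a have a common proof.

\begin{lemma}\label{lem:worlds}
The map $W\mapsto\Delta_W\cap F$ is a bijection from the fixed points of
$\Sigma$ to the sets that are full in $F$. The sets that are full in $\Lae$
are the expansions of $\Sigma$.
\end{lemma}

\begin{proof}
Let $W$ be a fixed point and $\Delta=\Delta_W\cap F$. Then
$\varphi^\Delta=\varphi^W$ for all $\varphi\in F$, and so
$\Mod(\Sigma^\Delta)=W$. Hence $\Delta$ is full and determines $W$.
Conversely, let $\Delta$ be full and put $W=\Mod(\Sigma^\Delta)$. On $F$,
the set $\Delta$ obeys the recursion defining $\Delta_W$. Hence
$\Delta=\Delta_W\cap F$ and $W=\Mod(\Sigma^W)$.

For the last claim, note that
$\{L\psi\mid\psi\in\Delta\}\cup\{\neg L\psi\mid\psi\notin\Delta\}$ just
fixes the value of every atom $L\psi$. Together with $\Sigma$ it therefore
entails $\varphi$ iff $\Sigma^\Delta\models\varphi^\Delta$. \qed
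\end{proof}

We may thus work with fixed points in place of expansions. Note that
$\Delta_\emptyset=\Lae$, so $\Sigma^\emptyset$ is $\Sigma$ with every
outermost $L\psi$ replaced by $1$. The empty set is a fixed point iff
$\Sigma^\emptyset$ is unsatisfiable.

\begin{lemma}\label{lem:filter}
The fixed points of $\Sigma\cup\{L\psi\}$ are the fixed points $W$ of
$\Sigma$ with $\psi\in\Delta_W$.
\end{lemma}

\begin{proof}
If $\psi\in\Delta_W$, the new premise reduces to $1$ and has no effect.
Otherwise $W\neq\emptyset$ and the new premise reduces to $0$, so $W$ is
not a fixed point of $\Sigma\cup\{L\psi\}$. \qed
\end{proof}

\section{Complexity Results}\label{sect:results}

Our upper bounds will apply to $B$-formulae directly. For the lower bounds
we must translate the hard instances into $B$-formulae. Fix a proposition
$t$. Call a family of instances $\Sigma$ \emph{tame} if their formulae have
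depth logarithmic in the size of $\Sigma$, each $\Sigma$ contains the
premise $t$, and $\emptyset$ is never a fixed point.

Using logarithmic depth to change connectives is standard (see
\cite{thomas}), and the substitutes $t$ for $1$ and $Lf$ for $0$ come
from~\cite{cmtv}. The second substitution needs care: $\{\neg Lf\}$ has the
inconsistent expansion, whereas $\{\neg 0\}$ does not. This explains the
case distinction below.

\begin{lemma}\label{lem:base}
Let $B_0\subseteq[B\cup\{0,1\}]$ be finite. Tame sets $\Sigma$ of
$B_0$-formulae can be transformed in logspace into sets of $B$-formulae
with the same fixed points.
\end{lemma}

\begin{proof}
Replace each connective by a fixed defining formula over $B\cup\{0,1\}$.
This preserves the values of all reducts $\varphi^W$. The depth remains
logarithmic, so the result can be printed in logspace. Call it $\Sigma$
again.

Let $\theta=g(t,\dots,t)$ if some $g\in B$ has $g(1,\dots,1)=0$, and
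otherwise let $\theta=Lf$ for a fresh proposition $f$. Obtain $\Sigma'$ by
substituting $t$ for $1$ and $\theta$ for $0$. Let $W$ be a fixed point of
$\Sigma$ or of $\Sigma'$, so that $W\subseteq\Mod(t)$.

We claim that $\theta^W$ is false on $\Mod(t)$. This is clear in the first
case. In the second case the all-$1$ world satisfies $(\Sigma')^\emptyset$,
so $\emptyset$ is a fixed point of neither set. Then $W$ is nonempty and is
defined by formulae without $f$, which gives $(Lf)^W=0$.

By induction on formulae, the substitution now preserves the values of
every $\varphi^W$ on $\Mod(t)$; the step for $L$ uses $W\subseteq\Mod(t)$.
Both sets contain $t$, so $\Mod(\Sigma^W)=\Mod((\Sigma')^W)$ and $W$ is a
fixed point of both. \qed
\end{proof}

\subsection{Expansion Existence}

The following is the main theorem of~\cite{cmtv}, with $\parityL$ in place
of $\PTIME$ as the upper bound in the third case.

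\begin{theorem}\label{thm:exp}
Let $B$ be a finite set of Boolean functions and $C=[B\cup\{0,1\}]$. Then
$\EXP(B)$ is
\begin{itemize}
\item $\SigmaPtwo$-complete for $C\in\{\clone{BF},\clone M\}$,
\item $\NP$-complete for $C=\clone V$,
\item $\parityL$-complete, and in particular in $\PTIME$, for
$C=\clone L$,
\item in $\Log$ for $C\in\{\clone E,\clone N,\clone I\}$.
\end{itemize}
\end{theorem}

We begin with the two intractable cases.

\begin{proposition}\label{prop:hard}
$\EXP(B)$ is $\SigmaPtwo$-complete if $\clone M\subseteq C$, and
$\NP$-complete if $C=\clone V$.
\end{proposition}

\begin{proof}
Let $F$ be the set of subformulae of $\Sigma$. Guess $\Delta\subseteq F$
and check that it is full by $|F|$ propositional implication tests. By
Lemma~\ref{lem:worlds}, this puts $\EXP(B)$ in $\SigmaPtwo$. For
$B\subseteq\clone V$, a test $\Gamma\models\chi$ takes polynomial time.
Indeed, unless $\chi\equiv 1$, the disjunction $\chi$ has a greatest
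falsifying world, found by evaluating $\chi$ at the unit vectors. By
monotonicity, $\Gamma\models\chi$ iff this world falsifies a member of
$\Gamma$.

For hardness, let $\Psi$ be a finite set of propositional formulae in
negation normal form over $x_1,\dots,x_n,y_1,\dots,y_m$. Obtain $\psi^+$
from $\psi$ by replacing each literal $\neg v$ by a new proposition $v'$,
and put
\begin{align*}
G&=\{t\}\cup\{x_i\lor Lx_i',\ x_i'\lor Lx_i\mid i\le n\}
       \cup\{y_j\lor y_j'\mid j\le m\},\\
\Sigma&=G\cup\{L\psi^+\mid\psi\in\Psi\}.
\end{align*}
Every reduct $G^W$ is satisfiable. It entails $x_i$ iff
$x_i'\notin\Delta_W$, and $x_i'$ iff $x_i\notin\Delta_W$. So if $W$ is a
fixed point of $G$, then $\Delta_W$ contains exactly one of $x_i,x_i'$ for
each $i$, and $W$ equals
\[
 W_\alpha=\Mod\bigl(\{t\}\cup\{x_i\mid\alpha_i=1\}\cup
 \{x_i'\mid\alpha_i=0\}\cup\{y_j\lor y_j'\mid j\le m\}\bigr)
\]
for a unique $\alpha\in\{0,1\}^n$. Conversely, $G^{W_\alpha}$ is equivalent
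to the displayed set of formulae, so each $W_\alpha$ is a fixed point.

The monotone formula $\psi^+$ holds throughout $W_\alpha$ iff it holds at
the minimal worlds of $W_\alpha$. In these, $x=\alpha$, the values of $y$
are arbitrary, and $v'=\neg v$ for all $v$. By Lemma~\ref{lem:filter}, the
fixed points of $\Sigma$ thus correspond bijectively to the $\alpha$ that
satisfy $\forall y\bigwedge\Psi$.

Write conjunctions and disjunctions as balanced trees, so that the
instances are tame. If $\Psi$ is the set of clauses of a 3CNF formula and
$m=0$, then $\Sigma$ uses only $\lor$. If $\Psi$ consists of one formula in
disjunctive normal form, then $\Sigma$ uses only $\land$ and $\lor$. Both
lower bounds now follow from (F3), (F4) and Lemma~\ref{lem:base}. \qed
\end{proof}

In all remaining cases $B\subseteq\clone L$ or $B\subseteq\clone E$. View
worlds as vectors over $\mathbb F_2$, with unit vectors $e_p$. An $L$-free
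formula $\chi$ over $B\cup\{0,1\}$ is then equivalent to a linear system,
which (F1) provides in logspace:
\begin{itemize}
\item If $B\subseteq\clone L$, take the equation
$\sum_p\bigl(\chi(e_p)+\chi(\mathbf 0)\bigr)\,p=1+\chi(\mathbf 0)$.
\item Otherwise take $0=1$ if $\chi(\mathbf 1)=0$, and else take the
equations $p=1$ for all $p$ with $\chi(\mathbf 1+e_p)=0$.
\end{itemize}
For a $B$-formula $\varphi$, let $A_\varphi$ be the coefficient matrix of
the system for $\varphi^\emptyset$, and let $K_\varphi=\ker A_\varphi$. Any
other reduct of $\varphi$ arises from $\varphi^\emptyset$ by changing some
constants from $1$ to $0$. This adds a constant to a linear function, and
it either leaves a conjunction unchanged or makes it false. Hence, for
every $W$,
\begin{equation}\label{eq:one}
  \Mod(\varphi^W)\text{ is empty or a coset of }K_\varphi .
\end{equation}
Given $\Sigma$, stack the matrices $A_\sigma$ for $\sigma\in\Sigma$ into
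one matrix $A$, and let $K=\ker A$. Intersecting over $\Sigma$ shows that,
for every $W$,
\begin{equation}\label{eq:all}
  \Mod(\Sigma^W)\text{ is empty or a coset of }K .
\end{equation}
Now erase the belief operator by putting $p^*=p$,
$g(\varphi_1,\dots,\varphi_k)^*=g(\varphi_1^*,\dots,\varphi_k^*)$ and
\[
 (L\psi)^*=
 \begin{cases}
   \psi^* & \text{if }K\subseteq K_\psi,\\
   0      & \text{otherwise.}
 \end{cases}
\]

\begin{lemma}\label{lem:erase}
Let $B\subseteq\clone L$ or $B\subseteq\clone E$. For every world $w$ and
$B$-formula $\varphi$, we have $w\models\varphi^{w+K}$ iff
$w\models\varphi^*$. The nonempty fixed points of $\Sigma$ are exactly the
cosets $w+K$ with $w\models\Sigma^*$.
\end{lemma}

\begin{proof}
Put $W=w+K$ and use induction on $\varphi$. Only the case $\varphi=L\psi$
needs an argument. By~\eqref{eq:one}, $w+K\subseteq\Mod(\psi^W)$ holds iff
$K\subseteq K_\psi$ and $w\models\psi^W$. By the induction hypothesis, this
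says that $w\models(L\psi)^*$.

By~\eqref{eq:all}, every nonempty fixed point is a coset of $K$, and
$W=w+K$ equals $\Mod(\Sigma^W)$ iff $w\models\Sigma^W$. By the first claim,
this means $w\models\Sigma^*$. \qed
\end{proof}

For example, $\{p\leftrightarrow Lp\}$ has $K=K_p$ and becomes
$\{p\leftrightarrow p\}$, so both $\Mod(p)$ and $\Mod(\neg p)$ are fixed
points. For $\{Lp\}$, the space $K$ contains all worlds, and erasure yields
$\{0\}$.

\begin{proposition}\label{prop:easy}
$\EXP(B)$ is in $\parityL$ if $B\subseteq\clone L$, and in $\Log$ if
$B\subseteq\clone E$ or $B\subseteq\clone N$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:erase}, $\Sigma$ has an expansion iff $\Sigma^\emptyset$
is unsatisfiable or $\Sigma^*$ is satisfiable. Both are questions about the
solvability of a linear system. Moreover, $K\subseteq K_\psi$ holds iff the
system $Ax=0$, $ax=1$ is unsolvable for each row $a$ of $A_\psi$. With these
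answers, one pass over $\Sigma$ produces $\Sigma^*$. If we recompute the
systems on demand, the whole procedure runs in logspace apart from
solvability tests, which are nested to depth two. In particular it runs in
polynomial time.

If $B\subseteq\clone E$ or $B\subseteq\clone N$, then every equation has at
most one variable. Such a system is unsolvable iff it contains $0=1$, or
both $p=0$ and $p=1$ for some $p$. This can be checked in logspace.

For $B\subseteq\clone L$ we remove the tests in the usual way for parity
classes (cf.~\cite{hrv}). Clock each level of the procedure so that it halts
whatever answers it receives. At each test, guess the answer, run the
$\parityL$-machine that (F2) provides for this answer, and reject unless it
accepts. A wrong guess is continued along an even number of paths and the
right guess along an odd number. Applying this to the inner and then to the
outer tests, we see that the number of accepting paths is odd iff the
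procedure accepts. \qed
\end{proof}

\begin{proposition}\label{prop:parity}
$\EXP(B)$ is $\parityL$-hard if $C=\clone L$.
\end{proposition}

\begin{proof}
Given a system $Mx=c$ over $\mathbb F_2$, take a new proposition $z$. Let
$\Gamma$ consist of $t$ and balanced $\{\oplus,1\}$-formulae expressing
$Mx=zc$. As $\Gamma$ is $L$-free and satisfiable, its only fixed point is
$\Mod(\Gamma)\neq\emptyset$. By Lemma~\ref{lem:filter},
$\Gamma\cup\{L(z\oplus1)\}$ has a fixed point iff $\Gamma\models\neg z$,
that is, iff $Mx=c$ is unsolvable. These instances are tame, so (F2) and
Lemma~\ref{lem:base} apply. \qed
\end{proof}

Propositions~\ref{prop:hard}, \ref{prop:easy} and~\ref{prop:parity} prove
Theorem~\ref{thm:exp}.

\begin{corollary}
Theorem~\ref{thm:exp} also holds for the existence of a consistent
expansion.
\end{corollary}

\begin{proof}
The hard instances have no empty fixed point. In
Proposition~\ref{prop:hard} add the test $\Sigma^\Delta\not\models0$, and
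in Proposition~\ref{prop:easy} ask only whether $\Sigma^*$ is satisfiable.
\qed
\end{proof}

\subsection{Brave and Cautious Reasoning}

\begin{theorem}\label{thm:reasoning}
Let $C=[B\cup\{0,1\}]$. The problems $\BRAVE(B)$ and $\CAUT(B)$ are
\begin{itemize}
\item $\SigmaPtwo$-complete and $\PiPtwo$-complete, respectively, for
$C\in\{\clone{BF},\clone M\}$,
\item $\NP$-complete and $\coNP$-complete, respectively, for $C=\clone V$,
\item both $\parityL$-complete for $C=\clone L$,
\item both in $\Log$ for $C\in\{\clone E,\clone N,\clone I\}$.
\end{itemize}
\end{theorem}

\begin{proof}
Every expansion of one of our hard instances contains $t$. None contains a
fresh proposition $q$, because the fixed points are nonempty. So such an
instance has an expansion iff $t$ follows bravely, and has none iff $q$
follows cautiously. This gives the lower bounds.

By Lemma~\ref{lem:filter}, the map
$(\Sigma,\varphi)\mapsto\Sigma\cup\{L\varphi\}$ reduces $\BRAVE(B)$ to
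$\EXP(B)$. To refute a cautious consequence in the first two cases, let $F$
be the set of subformulae of $\Sigma\cup\{\varphi\}$. Guess a subset that
omits $\varphi$, and check that it is full as in
Proposition~\ref{prop:hard}.

In the last two cases, Lemma~\ref{lem:erase} shows that
$\varphi\in\Delta_{w+K}$ iff $w\models(L\varphi)^*$. Since
$\varphi\in\Delta_\emptyset$ in any event, $\varphi$ follows cautiously iff
$\Sigma^*\models(L\varphi)^*$. To decide this, take each equation $ax=b$ of
$(L\varphi)^*$ and test that the system of $\Sigma^*$ together with
$ax=b+1$ is unsolvable. The analysis in Proposition~\ref{prop:easy} applies
unchanged. \qed
\end{proof}

\section{Counting Complexity}\label{sect:counting}

The same constructions also determine the number of expansions.

\begin{theorem}\label{thm:count}
Let $C=[B\cup\{0,1\}]$. Then $\#\EXP(B)$ is
\begin{itemize}
\item $\#{\cdot}\coNP$-complete for $C\in\{\clone{BF},\clone M\}$,
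\item $\#\PTIME$-complete for $C=\clone V$,
\item computable in polynomial time for $C\subseteq\clone L$ or
$C\subseteq\clone E$.
\end{itemize}
\end{theorem}

\begin{proof}
The reduction in Proposition~\ref{prop:hard} is parsimonious, so (F3) and
(F4) give the lower bounds. The full sets guessed there correspond
bijectively to the expansions. They are recognized in $\PTIME^{\NP}$, and in
$\PTIME$ if $C=\clone V$. With (F5), this gives the first two upper bounds.

In the last case, let $A^*$ be the coefficient matrix of the system of
$\Sigma^*$. By Lemma~\ref{lem:erase}, the nonempty fixed points partition
$\Mod(\Sigma^*)$ into cosets of $\ker A$. Their number is therefore
$2^{\operatorname{rank}A-\operatorname{rank}A^*}$ if $\Sigma^*$ is
satisfiable, and $0$ otherwise. Add $1$ if $\Sigma^\emptyset$ is
unsatisfiable. \qed
\end{proof}

\section{Conclusion}\label{sect:conclusion}

All lower bounds of the classification rest on the fact that a premise
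$L\psi$ selects the expansions containing $\psi$. All tractable cases rest
on the fact that the nonempty fixed points are cosets of a single space,
which allows $L$ to be erased. In particular, autoepistemic reasoning with
linear connectives is exactly as hard as deciding the solvability of linear
systems over $\mathbb F_2$.

Linear connectives alone do not explain this, since they admit $\NP$-hard
satisfiability in multi-modal logic over S5 frames~\cite{km}. Our argument
also uses that the possible worlds are \emph{all} the models of the reduct.
It would be interesting to know which other non-monotonic logics permit a
similar erasure.

\begin{thebibliography}{99}

\bibitem{bdhm}
G.~Buntrock, C.~Damm, U.~Hertrampf, C.~Meinel.
Structure and importance of logspace-MOD class.
\emph{Mathematical Systems Theory} 25(3):223--237, 1992.

\bibitem{cmtv}
N.~Creignou, A.~Meier, M.~Thomas, H.~Vollmer.
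The complexity of reasoning for fragments of autoepistemic logic.
arXiv:1006.0220, 2010. Extended version in \emph{ACM Transactions on
Computational Logic} 13(2), 2012. Our comparisons and numbering refer to
the arXiv version.

\bibitem{dmt}
M.~Denecker, V.~W.~Marek, M.~Truszczy\'nski.
Uniform semantic treatment of default and autoepistemic logics.
\emph{Artificial Intelligence} 143(1):79--122, 2003.

\bibitem{dhk}
A.~Durand, M.~Hermann, P.~G.~Kolaitis.
Subtractive reductions and complete problems for counting complexity
classes. \emph{Theoretical Computer Science} 340(3):496--513, 2005.

\bibitem{gottlob}
G.~Gottlob. Complexity results for nonmonotonic logics.
\emph{Journal of Logic and Computation} 2(3):397--425, 1992.

\bibitem{hv}
L.~Hemaspaandra, H.~Vollmer.
The satanic notations: counting classes beyond \#P and other definitional
adventures. \emph{SIGACT News} 26(1):2--13, 1995.

\bibitem{hrv}
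U.~Hertrampf, S.~Reith, H.~Vollmer.
A note on closure properties of logspace MOD classes.
\emph{Information Processing Letters} 75(3):91--93, 2000.

\bibitem{km}
A.~Krebs, A.~Meier.
When symmetry yields NP-hardness: affine ML-SAT on S5 frames.
arXiv:2512.17378, 2025.

\bibitem{lewis}
H.~R.~Lewis. Satisfiability problems for propositional calculi.
\emph{Mathematical Systems Theory} 13:45--53, 1979.

\bibitem{lynch}
N.~Lynch. Log space recognition and translation of parenthesis languages.
\emph{Journal of the ACM} 24(4):583--590, 1977.

\bibitem{moore84}
R.~C.~Moore. Possible-world semantics for autoepistemic logic.
Technical note, SRI International, 1984.

\bibitem{moore85}
R.~C.~Moore. Semantical considerations on nonmonotonic logic.
\emph{Artificial Intelligence} 25(1):75--94, 1985.

\bibitem{niemela}
I.~Niemel\"a. Towards automatic autoepistemic reasoning.
In \emph{Logics in AI (JELIA 1990)}, LNCS 478, pages 428--443.
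Springer, 1991.

\bibitem{post}
E.~L.~Post. \emph{The Two-Valued Iterative Systems of Mathematical Logic}.
Annals of Mathematics Studies 5. Princeton University Press, 1941.

\bibitem{stockmeyer}
L.~J.~Stockmeyer. The polynomial-time hierarchy.
\emph{Theoretical Computer Science} 3(1):1--22, 1976.

\bibitem{thomas}
M.~Thomas. On the applicability of Post's lattice. arXiv:1007.2924, 2010.

\bibitem{tv}
M.~Thomas, H.~Vollmer. Complexity of non-monotonic logics.
arXiv:1009.1990, 2010.

\bibitem{valiant}
L.~G.~Valiant. The complexity of enumeration and reliability problems.
\emph{SIAM Journal on Computing} 8(3):410--421, 1979.

\end{thebibliography}
\end{document}
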